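\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{ut}{Theorem}
\numberwithin{ut}{section}
\numberwithin{equation}{section}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{ucl}[ut]{Claim}
\theoremstyle{definition}
\newtheorem{ur}[ut]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Escaping endpoint sets are homogeneous]{Escaping endpoint sets are homogeneous but are not topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of escaping endpoints of $\exp(z)-1$ is homogeneous, and that it is not homeomorphic to any topological group, even locally. This answers two questions of Lipham and strengthens his theorem that the space is different from Erd\H{o}s space. We also show that all hyperbolic transcendental entire functions of finite order have homeomorphic escaping sets, and we identify their common space of escaping endpoints with an explicit subset of $\ell^2$.
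\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with Fatou set $F(f)$, Julia set $J(f)$ and escaping set $I(f)=\{z\in\mathbb C:f^n(z)\to\infty\}$. A point is an \textit{escaping endpoint} of $f$ if it is an end of some arc in $I(f)$ and is an interior point of no such arc. We write $\dot E(f)$ for the set of escaping endpoints. The basic examples are the maps $f_a(z)=e^z+a$ with $a\in F(f_a)$. For real $a\leq-1$, the Julia set of $f_a$ is a Cantor bouquet of disjoint rays, and $\dot E(f_a)$ consists of those tips of rays whose orbits tend to infinity.

For real $a<-1$, Mayer \cite{may} discovered that the set of all tips is totally separated but becomes connected when $\infty$ is added. Kawamura, Oversteegen and Tymchatyn \cite{kot} identified this set with complete Erd\H{o}s space, so it is homeomorphic to a Polish group. Alhabib and Rempe \cite{ar} showed that $\dot E(f_a)$ also has Mayer's property. Since $\dot E(f_a)$ is of first category \cite{note}, the natural candidate for its topological type was another group, the \textit{Erd\H{o}s space}
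$$\mathfrak E=\{\mathbf x\in\ell^2:x_n\in\mathbb Q\text{ for all }n<\omega\}.$$

Lipham \cite{lip} ruled out this candidate. He proved that $\dot E(f_a)$, unlike $\mathfrak E$, is not a countable union of nowhere dense \textit{C-sets} (intersections of clopen sets). He later deduced that $\dot E(f_a)$ is not even a factor of $\mathfrak E$ \cite{fac}. The questions of whether $\dot E(f_a)$ is some other topological group, and whether it is homogeneous, were left open in \cite[Section 1]{lip}. We answer both.

\begin{ut}\label{t1}
If $a\in F(f_a)$, then $\dot E(f_a)$ is homogeneous but is not homeomorphic to a topological group.
\end{ut}

Both halves of Theorem \ref{t1} hold in stronger forms and for many more functions. Recall that $f$ is \textit{hyperbolic} if its postsingular set is a compact subset of $F(f)$, and is of \textit{disjoint type} if in addition $F(f)$ is connected. Let $\mathscr C$ be the class of transcendental entire functions consisting of
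\begin{itemize}
\item[(i)] the maps $f_a$ with $a\in F(f_a)$,
\item[(ii)] all hyperbolic functions of finite order, and
\item[(iii)] all functions of disjoint type whose Julia sets are Cantor bouquets.
\end{itemize}

\begin{ut}\label{t2}
Let $f\in\mathscr C$, and let $V$ be a non-empty open subset of $\dot E(f)$. Then $V$ is not homeomorphic to an open subset of a topological group. Moreover, no countable family of nowhere dense C-sets of $\dot E(f)$ covers $V$.
\end{ut}

In case (i), the last sentence is \cite[Theorem 1.1 and Remark 6.2]{lip}.

\begin{ut}\label{t3}
Let $f,g\in\mathscr C$, $z\in\dot E(f)$ and $w\in\dot E(g)$. There is a homeomorphism $h:I(f)\to I(g)$ such that $h[\dot E(f)]=\dot E(g)$ and $h(z)=w$. If $f$ and $g$ are as in \textup{(iii)}, then $h$ can be chosen to extend to a homeomorphism $J(f)\to J(g)$.
\end{ut}

There are three closely related earlier results. Rempe \cite{rem06,rem09} constructed conjugacies between the escaping sets of the maps in (i), and between those of hyperbolic maps which are quasiconformally equivalent near infinity. These do not apply to a pair such as $e^z-2$ and $\frac12\sin z$. Aarts and Oversteegen \cite{ao} and Bara\'nski, Jarque and Rempe \cite{bjr} showed that the Julia sets of disjoint-type functions of finite order are all homeomorphic, but their theorems do not keep track of which endpoints escape. Finally, Lipham \cite{bor} proved that the zero-dimensional spaces $J(f_a)\setminus I(f_a)$, $a\in F(f_a)$, are mutually homeomorphic.

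Our proof of Theorem \ref{t3} also produces a model of $\dot E(f)$ in Hilbert space.

\begin{uc}\label{t4}
For every $f\in\mathscr C$, the space $\dot E(f)$ is homeomorphic to
$$\Big\{\mathbf x\in\ell^2:\ 2^nx_n\in\mathbb Z\text{ for all }n<\omega,\text{ and }\ 4^n\sum_{j\geq n}x_j^2\to\infty\Big\}.$$
\end{uc}

\section{Preliminaries}

\subsection{Outline of paper}

Nearly all of the work is topological. In this section we define a \textit{trap system} in a brush. This is a family of sets which behaves like the pullbacks, under the iterates of $f$, of a compact exhaustion of $J(f)$. Every trap system has an escaping set.

Section 3 shows how to cut across a brush while avoiding a null sequence of traps. In Section 4 we use the cuts to obstruct group structures. In Section 5 we use them in a back-and-forth construction, which shows that all trap systems have the same escaping set up to homeomorphism. The results of Section 1 are deduced in Section 6, and Section 7 contains two remarks.

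\subsection{Brushes}

Let $Z$ be a non-empty compact zero-dimensional metric space, and let $\psi:Z\to[0,\infty]$ be lower semi-continuous and finite on a dense set. Then
$$B=\{\langle t,y\rangle\in\mathbb R\times Z:t\geq\psi(y)\}$$
is closed in $\mathbb R\times Z$. Its components are the \textit{hairs} $[\psi(y),\infty)\times\{y\}$, and its \textit{endpoints} are the points $\langle\psi(y),y\rangle$, where $\psi(y)<\infty$. Let $E$ be the set of endpoints. We call $B$ a \textit{Lelek brush} if $E$ is dense in $B$. In that case every non-empty open subset of $B$ contains infinitely many endpoints.

Write $T\langle t,y\rangle=t$ and $\pi\langle t,y\rangle=y$. We picture $t$ as increasing to the right, and say that $\langle t,y\rangle$ lies \textit{over} $y$. A subset of $B$ is \textit{bounded} if $T$ is bounded on it. The sets
$$B_n=\{\langle t,y\rangle\in B:t\geq\psi(y)+1/n\},\qquad n\geq1,$$
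are closed and have union $B\setminus E$, so $E$ is a $G_\delta$-set. By lower semi-continuity, the sets $B\cap((-\infty,t)\times Q)$, with $t>\psi(y)$ and $Q$ a clopen neighborhood of $y$, form a neighborhood basis at the endpoint over $y$.

Diameters of subsets of $B$ always refer to a fixed metric on the one-point compactification $\hat B=B\cup\{\infty\}$, and $\diam\varnothing=0$.

\subsection{Trap systems}

A set $A\subset B$ is a \textit{lower set} if $\langle t,y\rangle\in A$ implies $[\psi(y),t]\times\{y\}\subset A$. A \textit{trap system} in a Lelek brush $B$ is a family $(A_{i,k})_{i,k<\omega}$ of compact lower sets such that
\begin{itemize}
\item[(T1)] $A_{i,k}\subset\Int_B A_{i,k+1}$ for all $i$ and $k$;
\item[(T2)] for each $k$, $\diam A_{i,k}\to0$ as $i\to\infty$; and
\item[(T3)] for each $n$, $\bigcup_{i\geq n}A_{i,0}$ is dense in $B$.
\end{itemize}
A set $S\subset\mathbb R\times Z$ \textit{escapes} if, for each $k$, it meets $A_{i,k}$ for only finitely many $i$. Subsets and finite unions of escaping sets escape. Put
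$$I=\{x\in B:\{x\}\text{ escapes}\}\qquad\text{and}\qquad X=E\cap I.$$
A Lelek brush with a trap system is fixed throughout Sections 3--5.

\section{Lemmas for trap systems}

A \textit{null family} is a finite or infinite sequence $\cO$ of compact lower sets such that, for each $\varepsilon>0$, only finitely many terms have diameter greater than $\varepsilon$. Its union is denoted $|\cO|$.

\begin{ul}[Null families]\label{null}
Let $\cO$ be a null family.
\begin{itemize}
\item[(a)] A point which is not an endpoint lies in only finitely many terms of $\cO$.
\item[(b)] The part of $|\cO|$ over a point $y$ is either empty, or is a compact interval $[\psi(y),b]\times\{y\}$ contained in a single term of $\cO$.
\item[(c)] If $G\subset\mathbb R\times Z$ is open, then $\pi[G\setminus|\cO|]$ is open in $Z$.
\end{itemize}
\end{ul}

\begin{proof}
A term containing $p\in B\setminus E$ contains the non-degenerate arc from $p$ to the endpoint of its hair. This gives (a). For (b), we may assume that $|\cO|$ contains a non-endpoint $p$ over $y$. Among the finitely many terms containing $p$, take one which reaches farthest to the right over $y$.

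For (c), let $\langle t,y\rangle\in G\setminus|\cO|$. Choose $\eta>0$ and a neighborhood $Q$ of $y$ such that $[t,t+\eta]\times Q\subset G$. Suppose that $y_n\to y$ with $y_n\in Q\setminus\pi[G\setminus|\cO|]$. By (b), each segment $[t,t+\eta]\times\{y_n\}$ lies in a single term of $\cO$. These segments converge to the arc $[t,t+\eta]\times\{y\}$, which is contained in $B$ because $B$ is closed. So their diameters are bounded away from $0$, and one term of $\cO$ contains infinitely many of them. That term contains $\langle t,y\rangle$, a contradiction.
\end{proof}

\begin{ul}[Diagonal family]\label{diag}
If $S$ escapes, then there is a null family $\mathcal N$ such that $S\cap|\mathcal N|=\varnothing$, and every set which meets only finitely many terms of $\mathcal N$ escapes. Consequently $B\setminus E\subset I$.
\end{ul}

\begin{proof}
Choose $n_0<n_1<\cdots$ such that $\diam A_{i,k}<2^{-k}$ and $A_{i,k}\cap S=\varnothing$ whenever $i\geq n_k$. Put $N_i=A_{i,k}$ for $n_k\leq i<n_{k+1}$. Then $A_{i,k}\subset N_i$ for all $i\geq n_k$, so $\mathcal N=(N_i)_{i\geq n_0}$ is as required. For the last statement, take $S=\varnothing$ and use Lemma \ref{null}(a).
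\end{proof}

A \textit{cut} over a clopen set $P\subset Z$ is a continuous function $\gamma:P\to\mathbb R$, identified with the set $\{\langle\gamma(y),y\rangle:y\in P\}$, such that
\begin{itemize}
\item[(C1)] $\gamma$ escapes, and
\item[(C2)] if $Q\subset P$ is clopen and $\psi\leq\gamma$ at some point of $Q$, then $\psi<\gamma$ at some point of $Q$.
\end{itemize}
The restriction of a cut to a clopen set is a cut.

The next lemma builds on the idea in \cite[Section 5]{lip} of obtaining an escaping separator as a limit of finite families of boxes. In place of the growth estimates used there, we combine Lemma \ref{null}(c) with the usual proof of Michael's zero-dimensional selection theorem \cite{mic}.

\begin{ul}[Existence of cuts]\label{cut}
Let $\cO$ be a null family, let $G\subset\mathbb R\times Z$ be open, and let $P\subset\pi[G\setminus|\cO|]$ be clopen in $Z$. Then $G\setminus|\cO|$ contains a cut over $P$.
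\end{ul}

\begin{proof}
Note first that if an open set contains a point over $y$ outside $|\cO|$, then it contains such a point which is not an endpoint. Indeed, moving an endpoint slightly to the left takes it out of $B$.

Let $(N_i)$ be given by Lemma \ref{diag} with $S=\varnothing$. By Lemma \ref{null}(a) and (c), the sets
$$\textstyle\pi\big[G\setminus\big(|\cO|\cup\bigcup_{i\geq n}N_i\big)\big]$$
form an increasing open cover of $P$. One of them contains $P$, and we add the corresponding tail of $(N_i)$ to $\cO$. The hypotheses still hold, and now every set which misses $|\cO|$ escapes. Enumerate $\cO$ as $O_1,O_2,\ldots$.

Put $G_0=G$. For $n\geq1$ we construct a set $G_n$ which is a finite union of boxes $(a,b)\times Q$, whose bases $Q$ form a clopen partition of $P$, such that
\begin{enumerate}
\item $\overline{G_n}\subset G_{n-1}\setminus O_n$ and $P\subset\pi[G_n\setminus|\cO|]$;
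\item each box has $b-a<1/n$ and $\diam Q<1/n$; and
\item each box either misses $B$, or has $\psi(y)<a$ for some $y\in Q$.
\end{enumerate}
Given $G_{n-1}$ and $y\in P$, choose a non-endpoint $\langle t,y\rangle\in G_{n-1}\setminus|\cO|$. Surround it by a box $R_y=(a,b)\times Q_y$, with $Q_y\subset P$ clopen, which satisfies (2) and has closure in $G_{n-1}\setminus O_n$. Since $t\neq\psi(y)$, we can arrange that $R_y$ misses $B$ or that $\psi(y)<a$. By Lemma \ref{null}(c) we can shrink $Q_y$ so that $Q_y\subset\pi[R_y\setminus|\cO|]$. Finitely many of the sets $Q_y$ cover $P$. Shrink them to a clopen partition in which each $Q_y$ still contains its point $y$. The resulting boxes define $G_n$.

By (1) and (2), $\bigcap_n G_n$ is a compact set with exactly one point over each $y\in P$. It is therefore a continuous function $\gamma$ on $P$. It lies in $G\setminus|\cO|$, so (C1) holds. If $\psi(y)\leq\gamma(y)$, then for each $n$ the box of $G_n$ over $y$ meets $B$. By (2) and (3) there is $y'$ within $1/n$ of $y$ such that $\psi(y')<\gamma(y')$. This proves (C2).
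\end{proof}

\section{The obstruction to a group structure}

We will find complete subspaces of $X$ which contain many boundaries and which also meet every small boundary around each of their points. The first lemma is a variation on classical results of Erd\H{o}s \cite{erd} and Lelek \cite{lel}.

\begin{ul}[Clopen sets are unbounded]\label{unb}
Let $Y$ be a $G_\delta$-subset of $B$ such that $B\setminus Y$ is a lower set and $K=E\cap Y$ is dense in $Y$. Then $K$ has no non-empty bounded clopen subset.
\end{ul}

\begin{proof}
Suppose that $U$ is such a subset, and take closures in $B$. The set $\overline U$ is compact, and $H=\overline U\cap\overline{K\setminus U}$ misses $K$. For $x\in U$, let $p(x)$ be the rightmost point of $\overline U$ on the hair of $x$. This hair is contained in $Y\subset\overline U\cup\overline{K\setminus U}$, so $p(x)\in H\cap Y$.

The set $M=Y\cap\overline{p[U]}$ is non-empty and completely metrizable. It lies in $H\cap Y$, so it contains no endpoints. By Baire's theorem some $B_n$ contains a non-empty relatively open subset of $M$, and this subset contains a point $p(x)$. Choose $x_j\in U$ with $x_j\to p(x)$. Every accumulation point of the sequence $p(x_j)$ lies in $\overline U$, on the hair of $x$, and not to the left of $p(x)$. Hence $p(x_j)\to p(x)$. It follows that $p(x_j)\in B_n$ for large $j$, that is, $T(p(x_j))-T(x_j)\geq1/n$. This is impossible because the two sequences have the same limit.
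\end{proof}

\begin{ul}[Complete sets containing boundaries]\label{K}
For each $x\in I$ there is a set $K\subset X$ such that $x\in\overline K$, $x\in K$ if $x\in X$, and
\begin{itemize}
\item[(a)] $K$ is completely metrizable;
\item[(b)] $K$ has no non-empty bounded clopen subset;
\item[(c)] each point of $K$ has arbitrarily small open neighborhoods in $X$ whose boundaries in $X$ are contained in $K$.
\end{itemize}
\end{ul}

\begin{proof}
Apply Lemma \ref{diag} to $S=\{x\}$, and put $Y=B\setminus|\mathcal N|$ and $K=E\cap Y$. Then $x\in Y\subset I$. Both $Y$ and $K$ are $G_\delta$-sets, which gives (a).

We claim that $K$ is dense in $Y$. Let $\langle t,y\rangle\in Y\setminus E$, and let $G=(a,b)\times Q$ be a small open box around this point with $a>\psi(y)$. By Lemmas \ref{null}(c) and \ref{cut}, there is a cut $\gamma\subset G\setminus|\mathcal N|$ over a clopen neighborhood $P$ of $y$. The endpoints over $P$ which lie strictly to the left of $\gamma$ form a non-empty bounded open subset of $E$. By Lemma \ref{unb} applied to $B$ itself, this subset is not closed in $E$. So $\gamma$ contains an endpoint, which belongs to $K\cap G$. This proves the claim, and (b) follows from Lemma \ref{unb}.

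For (c), let $\langle\psi(y),y\rangle\in K$ and $\varepsilon>0$. No point of $|\mathcal N|$ lies over $y$. So over every sufficiently small clopen neighborhood $P$ of $y$ there is a cut $\gamma$ which misses $|\mathcal N|$ and has values in $(\psi(y),\psi(y)+\varepsilon)$. The points of $X$ over $P$ which lie strictly to the left of $\gamma$ form a neighborhood of the required kind.
\end{proof}

For exponential maps, the properties in the next corollary are known from \cite{ar,note}.

\begin{uc}\label{basic}
The space $X$ is dense in $B$, is of first category in itself, and has no non-empty bounded clopen subset.
\end{uc}

\begin{proof}
By Lemma \ref{K}, $\overline X$ contains $I$, which contains the dense set $B\setminus E$. The sets $B\setminus\bigcup_{i\geq n}\Int A_{i,1}$, $n<\omega$, cover $X$. They are nowhere dense in $B$ by (T1) and (T3), so their traces on the dense set $X$ are nowhere dense in $X$. The last statement follows from Lemma \ref{K}(b).
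\end{proof}

\begin{ut}\label{group}
Let $V$ be a non-empty open subset of $X$. Then $V$ is not homeomorphic to an open subset of a topological group, and no countable family of nowhere dense C-sets of $X$ covers $V$.
\end{ut}

\begin{proof}
Take $K$ as in Lemma \ref{K} for some $x\in V$. Then $L=K\cap V$ is non-empty and completely metrizable.

Suppose that $V$ is also an open subspace of a topological group $\Gamma$. We claim that the continuous map
$$\mu:L\times L\to\Gamma,\qquad\mu(a,b)=ab^{-1},$$
is open. Let $a,b\in L$, and let $W_a,W_b\subset V$ be open neighborhoods of $a$ and $b$. We may assume that $W_b$ is bounded and that its closure in $X$ lies in $V$. Choose an open $N$ with $a\in N\subset W_a$ and $bN^{-1}N\subset W_b$. By Lemma \ref{K}(c) and regularity, $a$ has an open neighborhood $U$ whose closures in $X$ and in $\Gamma$ both lie in $N$, and hence coincide, and whose boundary $\partial U$ lies in $K$.

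Let $u\in U$ and $g=ub^{-1}$. Then $g^{-1}U=bu^{-1}U$ is an open neighborhood of $b$, and its closure in $\Gamma$ lies in $W_b$. Its boundary, in $\Gamma$ as well as in $X$, is $g^{-1}\partial U$. By Lemma \ref{K}(b), the non-empty bounded set $K\cap g^{-1}U$ is not clopen in $K$. So there is a point
$$b'\in K\cap g^{-1}\partial U\subset L\cap W_b.$$
Then $a'=gb'\in\partial U\subset L\cap W_a$, and $\mu(a',b')=g$. Thus the image of $(L\cap W_a)\times(L\cap W_b)$ contains the neighborhood $Ub^{-1}$ of $ab^{-1}$. This proves the claim.

By Corollary \ref{basic}, $V$ is meager in $\Gamma$. Choose a translate $V'$ of $V$ which meets the image of $\mu$. Since $\mu$ is continuous and open, preimages of nowhere dense sets are nowhere dense. So $\mu^{-1}[V']$ is a non-empty meager open subset of $L\times L$, contrary to Baire's theorem.

For the second statement we follow the Baire category argument of \cite[Lemma 4.1]{lip}. If countably many nowhere dense C-sets cover $V$, then one of them, say $C$, contains a non-empty open subset of $L$. By Lemma \ref{K}(c) there is a non-empty bounded open $U\subset X$ with $\partial U\subset C$. Pick a point of $U\setminus C$ and a clopen set $H\subset X$ which contains this point and misses $C$. Then $H\cap U$ is non-empty, bounded and clopen in $X$. This contradicts Corollary \ref{basic}.
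\end{proof}

\section{Uniqueness of the escaping set}

Let $B'$ be a second Lelek brush, with a trap system $(A'_{i,k})$. Objects belonging to $B'$ are marked with primes.

\begin{ut}\label{uniq}
For any $x_*\in X$ and $x_*'\in X'$ there is a homeomorphism $h:B\to B'$ such that $h[I]=I'$, $h[X]=X'$ and $h(x_*)=x_*'$.
\end{ut}

The statement $B\simeq B'$ alone is the uniqueness of the Lelek fan, due to Bula and Oversteegen \cite{bo} and Charatonik \cite{cha}; see also \cite{ao}. As is usual for such results, we match finer and finer subdivisions of the two spaces. The additional ingredient is an integer attached to each piece of a subdivision. It changes by $\pm1$ at each stage, and it will tend to infinity precisely along the escaping points. This bookkeeping is in the spirit of the stratification arguments used for zero-dimensional $F_{\sigma\delta}$-spaces \cite{eng}.

\subsection{Grids}

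The following definitions apply to both brushes.

A \textit{row} consists of a non-empty clopen \textit{base} $P\subset Z$ and cuts $\gamma_1<\cdots<\gamma_m$ over $P$, each of which meets $B$. We allow $m=0$, and we put $\gamma_0=-\infty$ and $\gamma_{m+1}=+\infty$. The \textit{cells} of the row are the sets
$$c_j=\{\langle t,y\rangle\in B:y\in P,\ \gamma_j(y)\leq t\leq\gamma_{j+1}(y)\},\qquad 0\leq j\leq m.$$
The \textit{core} $c_j^\circ$ is defined in the same way with strict inequalities, and is open in $B$. There is $y\in P$ with $\psi(y)<\gamma_1(y)$; this follows from (C2) if $m\geq1$, and from the density of $\pi[B]$ if $m=0$. The hair over $y$ passes through every cell of the row. Hence all cores are non-empty, and $c_j$ meets $c_l$ if and only if $|j-l|\leq1$. The \textit{rim} of a cell $c$ is
$$r(c)=(c\setminus c^\circ)\cup(c\cap\{x_*\}).$$
Every rim escapes.

A \textit{grid} is a finite set of rows whose bases partition $Z$, such that $x_*$ lies in the core of the first cell $c_0$ of its row. That row is called \textit{marked}. We modify grids by two operations.

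\begin{itemize}
\item \textit{Splitting.} Partition the base of a row into finitely many non-empty clopen pieces. The \textit{type} of a piece $Q$ is the number $j$ of cuts of the row which miss $B$ over $Q$. These cuts are necessarily $\gamma_1,\ldots,\gamma_j$. We make $Q$ the base of a new row, whose cuts are the restrictions of $\gamma_{j+1},\ldots,\gamma_m$. Its cells are the sets $c_l\cap\pi^{-1}[Q]$ with $l\geq j$.
\item \textit{Insertion into $c_j$.} Add to the row a cut which lies strictly between $\gamma_j$ and $\gamma_{j+1}$ and meets $B$. If the row is marked, the cut must pass strictly to the right of $x_*$.
\end{itemize}
After finitely many operations, each new cell is a \textit{child} of the old cell from which it arose, and each old cell is the union of its children.

A \textit{matched pair} consists of a grid in $B$, a grid in $B'$, and a bijection between their rows which preserves the number of cuts and the marked row. It induces a bijection $c\mapsto c'$ of cells which preserves positions within rows. A \textit{refinement} of a matched pair is obtained by finitely many steps of the following two kinds. We may split two corresponding rows into pieces which are paired off so that types and the marked piece are preserved. Or we may insert a cut into each of two corresponding cells. A refinement is again a matched pair, and children of $c$ correspond to children of $c'$.

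\begin{ucl}[Copying]\label{copy}
In a matched pair:
\begin{itemize}
\item[(a)] every splitting of a row in $B$ can be paired with a splitting of the corresponding row in $B'$;
\item[(b)] if $c'$ is a cell and $\cO'$ is a null family in $B'$ with $r(c')\cap|\cO'|=\varnothing$, then a cut which misses $|\cO'|$ can be inserted into $c'$.
\end{itemize}
\end{ucl}

\begin{proof}
Let $P'$ be the base of the row of $B'$ in question. Choose an endpoint $e_0$ in the core of its first cell, with $e_0=x_*'$ if the row is marked.

(a) Let the given pieces be $Q_0,\ldots,Q_q$, with types $j_0,\ldots,j_q$. Number them so that $j_0=0$, and so that $\pi(x_*)\in Q_0$ if the row is marked. For $1\leq l\leq q$ choose an endpoint $e_l$ in the core of $c'_{j_l}$, in such a way that $e_0,\ldots,e_q$ are distinct. By lower semi-continuity, the points $\pi(e_l)$, $l\geq1$, have disjoint clopen neighborhoods $Q_l'\subset P'\setminus\{\pi(e_0)\}$ on which $\psi'>\gamma'_{j_l}$. Then $Q_l'$ has type $j_l$. The remainder $Q_0'$ of $P'$ contains $\pi(e_0)$, so it has type $0$.

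(b) Let $c'=c_j'$. Let $G$ be the open region over $P'$ strictly between $\gamma_j'$ and $\gamma_{j+1}'$, with the half-line $(-\infty,T(e_0)]\times\{\pi(e_0)\}$ removed. For $y\in P'$, the part of $|\cO'|$ over $y$ is compact and misses $\gamma'_{j+1}$. So $\langle t,y\rangle\in G\setminus|\cO'|$ whenever $t<\gamma'_{j+1}(y)$ is close enough to $\gamma'_{j+1}(y)$; for the last cell this means that $t$ is large enough. Now apply Lemma \ref{cut}.
\end{proof}

\subsection{States}

A matched pair is \textit{labeled} if each cell $c$ is assigned a \textit{state} $(d,n)\in\omega^2$, the same for $c$ and $c'$, such that
\begin{equation}\label{star}
r(c)\cap A_{i,d}=\varnothing\quad\text{and}\quad r(c')\cap A'_{i,d}=\varnothing\qquad\text{for all }i\geq n.
\end{equation}
Put
$$\Delta(d,n)=\sup_{i\geq n}\max\{\diam A_{i,d},\diam A'_{i,d}\}.$$

\begin{ucl}[Changing states]\label{move}
Let $s\geq1$. Every labeled pair has a labeled refinement in which each child $\tilde c$ of a cell with state $(d,n)$ is of one of the following two kinds.
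\begin{itemize}
\item[$(\downarrow)$] We have $d\geq1$, the state of $\tilde c$ is $(d-1,n)$, and $\tilde c\subset\bigcup_{i\geq n}A_{i,d+2}$.
\item[$(\uparrow)$] The state of $\tilde c$ is $(d+1,n^+)$, where $n^+>n$ and $\Delta(d+1,n^+)<1/s$. If $d\geq1$, then $\tilde c\cap A_{i,d}=\varnothing$ for $n\leq i<n^+$.
\end{itemize}
The same statements hold for the corresponding cells in $B'$.
\end{ucl}

\begin{proof}
We treat each pair of corresponding rows separately. Let the row in $B$ have base $P$ and cells $c_0,\ldots,c_m$, and let $(d_j,n_j)$ be the state of $c_j$. Choose $n_j^+>n_j$ so large that $\Delta(d_j+1,n_j^+)<1/s$ and so that the following hold, together with their counterparts in $B'$:
\begin{itemize}
\item $r(c_j)$ misses $A_{i,d_j+1}$ for all $i\geq n_j^+$;
\item $c_j$ meets $A_{i,0}$ for some $i$ with $n_j\leq i<n_j^+$.
\end{itemize}
This is possible by (T2), (T3) and the fact that rims escape. The null family
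$$\cO_j=(A_{i,d_j})_{n_j\leq i<n_j^+}\cup(A_{i,d_j+1})_{i\geq n_j^+}$$
then misses $r(c_j)$. By (T1) its union lies in $W_j=\bigcup_{i\geq n_j}\Int A_{i,d_j+2}$, which is open in $B$.

Let $\Lambda=\{j:d_j\geq1\}$. For $j\in\Lambda$ put
$$C_j=c_j\cap\bigcup_{n_j\leq i<n_j^+}A_{i,d_j}.$$
This is a non-empty compact subset of $c_j^\circ\setminus\{x_*\}$. It is a lower set, because the traps in its definition are lower sets which miss $\gamma_j$. So for $y\in\pi[C_j]$, the endpoint over $y$ belongs to $C_j\subset c_j^\circ$. In particular the compact sets $\pi[C_j]$ are pairwise disjoint.

Choose an endpoint $e\in c_0^\circ$ which belongs to none of the sets $C_j$. In the marked row we take $e=x_*$. In any other row $e$ exists because $c_0^\circ$ is open and not compact, and $E$ is dense. Then $\pi(e)$ belongs to none of the sets $\pi[C_j]$.

For $j\in\Lambda$, let $G_j$ be the set of all $\langle t,y\rangle\in\mathbb R\times P$ such that
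\begin{enumerate}
\item $\gamma_j(y)<\psi(y)$ and $\gamma_j(y)<t<\gamma_{j+1}(y)$;
\item $[t,\infty)\times\{y\}$ misses $C_j$; and
\item $(-\infty,t]\times\{y\}$ misses $B\setminus W_j$.
\end{enumerate}
These conditions are open because $\psi$ is lower semi-continuous, $C_j$ is compact, and $B\setminus W_j$ is a closed subset of $[0,\infty)\times Z$.

Let $y\in\pi[C_j]$. By Lemma \ref{null}(b), the part of $|\cO_j|$ over $y$ is an interval $[\psi(y),b]\times\{y\}$. It lies in $W_j$ and contains the part of $C_j$ over $y$. It begins in $c_j^\circ$ and misses $r(c_j)$, so $b<\gamma_{j+1}(y)$. Hence $\langle b+\eta,y\rangle\in G_j\setminus|\cO_j|$ for all small $\eta>0$. By Lemma \ref{null}(c) we can therefore choose pairwise disjoint clopen sets $Q_j$, $j\in\Lambda$, with
$$\pi[C_j]\subset Q_j\subset\pi[G_j\setminus|\cO_j|]\setminus\{\pi(e)\}.$$
Lemma \ref{cut} gives a cut $\delta_j\subset G_j\setminus|\cO_j|$ over $Q_j$. By (2) it passes to the right of $C_j$, so it meets $B$.

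Split the row into the pieces $Q_j$ and the remainder of $P$. The piece $Q_j$ has type $j$, by (1) and because $\varnothing\neq\pi[C_j]\subset Q_j$. The remainder contains $\pi(e)$, so it has type $0$, and it is the marked piece if the row is marked. Now insert $\delta_j$ into the first cell of the row over $Q_j$. Carry out the same construction in $B'$. Since $\Lambda$ is the same on both sides, the result is a refinement.

For $j\in\Lambda$, the child of $c_j$ to the left of $\delta_j$ lies in $W_j$ by (3). Give it the state $(d_j-1,n_j)$. All other children of $c_j$ miss $C_j$, by (2) and the inclusion $\pi[C_j]\subset Q_j$. Give them the state $(d_j+1,n_j^+)$. For $j\notin\Lambda$, give every child of $c_j$ the state $(1,n_j^+)$. The rim of a child of $c_j$ is contained in $r(c_j)\cup\delta_j$, or in $r(c_j)$ if $j\notin\Lambda$. So it misses $|\cO_j|$, and \eqref{star} holds for the new states.
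\end{proof}

\begin{ucl}[Shrinking cells]\label{mesh}
Suppose that every state $(d,n)$ in a labeled pair satisfies $\Delta(d,n)<\varepsilon$. Then there is a labeled refinement in which every child has the state of its parent, and all cells in both brushes have diameter less than $\varepsilon$.
\end{ucl}

\begin{proof}
It is enough to make the cells in $B$ small, since we can then repeat the argument with the two brushes exchanged. For a cell $c$ with state $(d,n)$, put $\cO(c)=(A_{i,d})_{i\geq n}$ and $\cO(c')=(A'_{i,d})_{i\geq n}$.

Fix a row with base $P$, and let $y\in P$. Suppose first that there is a hair over $y$. If $c\cap|\cO(c)|$ meets this hair for some cell $c$, then by \eqref{star} and Lemma \ref{null}(b) it does so in a compact initial segment of the hair. This segment lies in $c^\circ$ and has diameter less than $\varepsilon$. We can therefore choose numbers $\psi(y)<t_1<\cdots<t_q$ such that:
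\begin{itemize}
\item each $\langle t_l,y\rangle$ lies in $c^\circ\setminus|\cO(c)|$ for some cell $c=c(l)$; and
\item these points and the cuts of the row divide the hair, together with $\infty$, into arcs of diameter less than $\varepsilon$.
\end{itemize}
If there is no hair over $y$, put $q=0$.

Let $\eta>0$. By Lemmas \ref{null}(c) and \ref{cut}, over any sufficiently small clopen neighborhood $Q_y\subset P$ of $y$ there are cuts $\delta_1,\ldots,\delta_q$ such that $|\delta_l-t_l|<\eta$ and $\delta_l$ misses $|\cO(c(l))|$. When $\eta$ and $Q_y$ are small, these cuts are pairwise disjoint, $\delta_l(y)>\psi(y)$, and $\delta_l$ lies strictly between the cuts bounding $c(l)$. The old and new cuts divide $B\cap\pi^{-1}[Q_y]$ into finitely many closed regions. As $\eta\to0$ and $Q_y$ shrinks to $y$, each region can accumulate in $\hat B$ only on one of the arcs above, or only at $\infty$ if there is no hair. This is because $B$ is closed. By compactness of $\hat B$, we can fix $\eta$ and $Q_y$ so that all of the regions have diameter less than $\varepsilon$.

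Choose finitely many sets $Q_y$ which cover $P$, including the one with $y=\pi(x_*)$ if the row is marked. Shrink them to a clopen partition in which each $Q_y$ still contains $y$. Split the row accordingly, and insert the restricted cuts $\delta_l$ one at a time. Copy each operation in $B'$ by Claim \ref{copy}, using the family $\cO(c')$ for an insertion into $c'$. Condition \eqref{star} is preserved at every step when children inherit the states of their parents.
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}

At stage $0$, each grid has one row and no cuts. The cells $B$ and $B'$ receive the state $(0,n_0)$, where $n_0$ is so large that $x_*\notin A_{i,0}$ and $x_*'\notin A'_{i,0}$ for all $i\geq n_0$.

To pass from stage $s-1$ to stage $s$, first apply Claim \ref{move} with this $s$. Every resulting state arises from $(0,n_0)$ by $s$ moves of the kinds $(\uparrow)$ and $(\downarrow)$. The first coordinate is never negative, so at least half of these moves are upward. The last upward move thus occurred at a stage $\geq s/2$. Downward moves do not increase $\Delta$. Hence every resulting state $(d,n)$ satisfies
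$$n\geq s/2\qquad\text{and}\qquad\Delta(d,n)<2/s.$$
Complete stage $s$ by applying Claim \ref{mesh} with $\varepsilon=2/s$.

Now add $\infty$ to the last cell of each row. This does not change diameters. The cells of stage $s\geq1$ become a finite cover of $\hat B$ by compact sets of diameter less than $2/s$, and likewise in $\hat B'$. Two cells of the same stage meet exactly when they are equal, or adjacent in a row, or both last in their rows. So they meet if and only if the corresponding cells in $\hat B'$ meet.

A \textit{thread} is a sequence $(c^s)_{s<\omega}$ in which $c^s$ is a cell of stage $s$ and $c^{s+1}$ is a child of $c^s$. The intersection of a thread is a single point, and every point of a cell $c$ is the intersection of a thread through $c$. Two threads determine the same point if and only if their cells meet at every stage. Therefore
$$\bigcap_s c^s\longmapsto\bigcap_s(c^s)'$$
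defines a bijection $h:\hat B\to\hat B'$, and $h[c]=c'$ for every cell $c$. The cells of stage $s$ which contain a point $x$ form a neighborhood of $x$, and $h$ maps this neighborhood to within $2/s$ of $h(x)$. So $h$ is continuous, and is a homeomorphism by compactness. Last cells correspond, and so do the first cells of the marked rows. Hence $h(\infty)=\infty$ and $h(x_*)=x_*'$.

\begin{ucl}\label{walk}
Let $(c^s)$ be a thread with intersection $x\in B$, and let $(d_s,n_s)$ be the state of $c^s$. Then $x\in I$ if and only if $d_s\to\infty$.
\end{ucl}

\begin{proof}
The sequence $(n_s)$ is non-decreasing and tends to infinity, and $|d_{s+1}-d_s|=1$.

Suppose that $d_s\to\infty$, and let $k\geq1$. Choose $s_0$ such that $d_s\geq k$ for all $s\geq s_0$. Given $i\geq n_{s_0}$, there is $s\geq s_0$ with $n_s\leq i<n_{s+1}$. The move from stage $s$ to stage $s+1$ is then upward, so $c^{s+1}$ misses $A_{i,d_s}\supset A_{i,k}$. Thus $x\notin A_{i,k}$ for all $i\geq n_{s_0}$. As $k$ was arbitrary, $x\in I$.

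Otherwise, $(d_s)$ takes some value $d$ infinitely often. Between any two occurrences of $d$ there is a downward move starting from $d$ or from $d+1$. So for infinitely many $s$ we have $x\in\bigcup_{i\geq n_s}A_{i,d+3}$. Since $n_s\to\infty$, the point $x$ lies in $A_{i,d+3}$ for infinitely many $i$. Hence $x\notin I$.
\end{proof}

Claim \ref{walk} holds equally in $B'$, and corresponding threads have the same states. Therefore $h[I]=I'$. Finally, $h$ maps hairs homeomorphically onto hairs, so $h[E]=E'$ and $h[X]=X'$.\hfill$\blacksquare$

\section{Proofs of Theorems \ref{t1}--\ref{t3} and Corollary \ref{t4}}

A \textit{Cantor bouquet} is the image of a straight brush \cite{ao,bjr} under a homeomorphism of the plane. We only need to know that a straight brush is a closed subset of $\mathbb R^2$ of the form $\bigcup_{y\in Y}[t_y,\infty)\times\{y\}$, where $Y$ is an infinite set of irrationals and $t_y\geq0$. We use the following results.

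\begin{itemize}
\item[(D1)] If $f$ is of disjoint type, then $I(f)\subset J(f)$ \cite{el}, and there is a bounded Jordan domain $D$ which contains the singular values of $f$ and satisfies $f[\overline D]\subset D$. Conversely, a transcendental entire function with such a domain is of disjoint type; see \cite[Lemma 3.1]{bjr}.
\item[(D2)] The Julia set of a disjoint-type function of finite order is a Cantor bouquet \cite[Theorem 1.5]{bjr}.
\item[(D3)] Two hyperbolic functions which are quasiconformally equivalent near infinity are topologically conjugate on their escaping sets \cite[Theorem 1.4]{rem09}. In particular this applies to $f$ and $\lambda f$, $\lambda\neq0$, when both are hyperbolic.
\item[(D4)] If $a\in F(f_a)$, that is, if $f_a$ has an attracting or parabolic cycle, then $f_a$ and $f_{-2}$ are topologically conjugate on their escaping sets \cite[Theorem 1.2]{rem06}. For the parabolic case see also \cite{ars}.
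\end{itemize}

\begin{ul}\label{dyn}
Suppose that $f$ is of disjoint type and $J(f)$ is a Cantor bouquet. Then $J(f)$ can be identified with a Lelek brush having a trap system for which $I=I(f)$ and $X=\dot E(f)$.
\end{ul}

\begin{proof}
Identify $J(f)$ with a straight brush, and apply the shear $\langle t,y\rangle\mapsto\langle t+|y|,y\rangle$. The resulting set $B$ has compact intersection with each half-plane $t\leq r$. Let $Z$ be a zero-dimensional metric compactification of $Y$. Then $B$ is closed in $\mathbb R\times Z$, so it has the form described in Section 2.2. We use the spherical metric on $\hat B=J(f)\cup\{\infty\}$.

Let $D$ be as in (D1). Then $\overline D\subset F(f)$. The set $F(f)$ is connected, and $\infty$ is accessible from it because $J(f)$ is a Cantor bouquet. So there is an arc $\alpha\subset F(f)\cup\{\infty\}$ from $\partial D$ to $\infty$ which meets $\overline D$ only in its first point. The domain $\Omega=\mathbb C\setminus(\overline D\cup\alpha)$ is simply connected, contains $J(f)$, and misses the postsingular set. Hence all inverse branches of all iterates $f^n$, $n\geq1$, are defined and univalent on $\Omega$. Enumerate these branches as $\varphi_0,\varphi_1,\ldots$, where $\varphi_i$ is a branch of $f^{-\nu(i)}$.

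For each $n$, the sets $\varphi_i[J(f)]=J(f)\cap\varphi_i[\Omega]$ with $\nu(i)=n$ partition $J(f)$ into relatively open, and hence clopen, sets. So each $\varphi_i$ maps hairs homeomorphically onto hairs. It therefore preserves endpoints, lower sets and relatively open sets. By Montel's theorem, the backward orbit of every point of $J(f)$, with at most one exception, is dense in $J(f)$. Choose an endpoint $e$ for which $\{\varphi_i(e):i<\omega\}$ is dense. This shows that $B$ is a Lelek brush. Put
$$L_k=\{x\in B:T(x)\leq T(e)+k\}\qquad\text{and}\qquad A_{i,k}=\varphi_i[L_k].$$
These are compact lower sets which satisfy (T1). Condition (T3) holds because $\varphi_i(e)\in A_{i,0}$ and $B$ has no isolated points.

Condition (T2) is the classical shrinking property of inverse branches, whose proof we recall. The maps $\varphi_i$ omit $D$, so they form a normal family. It suffices to show that every limit function is constant. Suppose that a subsequence converges to a non-constant $\varphi$. By Hurwitz's theorem, some disc $U$ centered at $\varphi(e)\in J(f)$ lies in $\varphi_i[\Omega]$ for infinitely many $i$. Different branches of the same iterate have disjoint images, so the corresponding numbers $\nu(i)$ are unbounded. Thus $f^n[U]\subset\Omega$ for infinitely many $n$. Since $f[D]\subset D$, all iterates of $f$ omit $D$ on $U$. Then $U\subset F(f)$ by Montel's theorem, a contradiction.

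A point $z\in J(f)$ lies in $A_{i,k}$ for infinitely many $i$ if and only if $f^n(z)\in L_k$ for infinitely many $n$. Every compact subset of $J(f)$ lies in some $L_k$, so $I=I(f)$. Finally, every arc in $B$ lies in a hair, and $B\setminus E\subset I$ by Lemma \ref{diag}. Hence $\dot E(f)=E\cap I=X$.
\end{proof}

\subsection*{Proof of Theorems \ref{t2} and \ref{t3}}

For functions as in (iii), combine Lemma \ref{dyn} with Theorems \ref{group} and \ref{uniq}.

The definition of $\dot E(f)$ refers only to the topology of $I(f)$, so every homeomorphism of escaping sets preserves escaping endpoints. It therefore suffices to show that for each $f\in\mathscr C$, the space $I(f)$ is homeomorphic to the escaping set of a function as in (iii). Suppose that $f$ is hyperbolic and of finite order. For small $\lambda>0$, the function $\lambda f$ maps the closed unit disc into the open unit disc, and its singular values lie in the open disc. By (D1) and (D2), $\lambda f$ is as in (iii), and $I(f)\simeq I(\lambda f)$ by (D3). Since $f_{-2}$ is hyperbolic and of finite order, (D4) takes care of the functions in (i).\hfill$\blacksquare$

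\subsection*{Proof of Theorem \ref{t1}}

Apply Theorem \ref{t3} with $f=g=f_a$, and Theorem \ref{t2} with $V=\dot E(f_a)$.\hfill$\blacksquare$

\subsection*{Proof of Corollary \ref{t4}}

We use the standard description of a space of Erd\H{o}s type as the graph of its norm; compare \cite{kot}. Let $Z=(\mathbb Z\cup\{\infty\})^\omega$ and $\psi(y)=\sum_n4^{-n}y_n^2$, and let $B$ and $E$ be as in Section 2.2. Convergence in $\ell^2$ is equivalent to convergence of all coordinates together with convergence of norms. So
$$\mathbf x\longmapsto\big\langle\|\mathbf x\|^2,(2^nx_n)_{n<\omega}\big\rangle$$
is a homeomorphism from $\{\mathbf x\in\ell^2:2^nx_n\in\mathbb Z\text{ for all }n\}$ onto $E$. Each point $\langle t,y\rangle\in B$ is the limit, as $n\to\infty$, of the endpoints over
$$\big(y_0,\ldots,y_{n-1},\big\lfloor2^n\sqrt{t-\psi(y)}\big\rfloor,0,0,\ldots\big).$$
Thus the endpoints over finitely supported sequences are dense, and $B$ is a Lelek brush.

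For a finite word $v\in\mathbb Z^n$, put $\psi_v=\sum_{j<n}4^{-j}v_j^2$ and
$$A_{v,k}=\{\langle t,y\rangle\in B:y\restriction n=v\text{ and }t\leq\psi_v+4^{-n}k\}.$$
Enumerate the words without repetition. The sets $A_{v,k}$ are compact lower sets which satisfy (T1), and (T3) follows from the preceding paragraph. To check (T2), fix $k$ and consider a sequence of distinct words $v$. After passing to a subsequence, either $\psi_v\to\infty$, or $\psi_v$ is bounded and the lengths of the words tend to infinity. In the first case the sets $A_{v,k}$ converge to $\infty$. In the second case they stay in a compact subset of $B$ and shrink in both coordinates. Either way their diameters tend to $0$.

The endpoint which corresponds to $\mathbf x$ lies in $A_{v,k}$, where $v\in\mathbb Z^n$, if and only if $v=(2^jx_j)_{j<n}$ and $4^n\sum_{j\geq n}x_j^2\leq k$. So $X$ corresponds to the space displayed in Corollary \ref{t4}. By Theorem \ref{uniq}, Lemma \ref{dyn} and Theorem \ref{t3}, it is homeomorphic to $\dot E(f)$ for every $f\in\mathscr C$.\hfill$\blacksquare$

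\section{Remarks}

\begin{ur}
Theorem \ref{t3} transfers every topological property of $I(f_{-1})$ and $\dot E(f_{-1})$ to the whole class $\mathscr C$. For example, if $f\in\mathscr C$ then $I(f)$ and $\dot E(f)$ are nowhere $G_{\delta\sigma}$ by \cite{bor}, and $\dot E(f)$ is not a factor of Erd\H{o}s space by \cite{fac}.
\end{ur}

\begin{ur}
The homeomorphisms in Theorem \ref{t3} are not conjugacies in general, and our construction ignores the vertical order of the hairs. We do not know whether, for functions as in (iii), they can always be chosen to extend to the plane.
\end{ur}

\end{document}
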